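\documentclass[1p]{elsarticle}
\usepackage{amsfonts, amssymb, amsthm, amsmath}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{thm}{section}
\newcommand{\pf}{\noindent\emph{Proof: }}
\newcommand{\done}{\hfill$\square$\medskip}
\newcommand{\sm}[1]{\lceil #1\rceil}
\newcommand{\tr}[1]{\underline{#1}}
\newcommand{\ex}[1]{\mathbf{#1}}
\newcommand{\e}[1]{\mathfrak t^{#1}}
\newcommand{\et}[2]{\mathbf T^{#1}_{#2}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\begin{document}

\begin{frontmatter}
\title{Flows and Zero Sets on Exploded Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give short proofs of the two theorems in Parker's \emph{Exploded manifolds}: flows of smooth vector fields are smooth, and the zero set of a transverse exploded tropical function is an exploded submanifold of codimension $2$. Each coordinate chart carries an action of a vector space. A flow is obtained by solving one ordinary differential equation in that vector space, and a chart is shrunk by minimizing one convex function on it. The zero set is then parametrized by the classical implicit function theorem, without refinements, line bundles, fiber products or flows.
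\end{abstract}
\end{frontmatter}

\tableofcontents

\section{Introduction}

Parker's foundational paper \cite{P} proves two theorems about exploded manifolds:
\begin{itemize}
\item wherever the time $1$ flow of a smooth vector field exists, it is smooth \cite[Theorem 6.9]{P};
\item an exploded tropical function transverse to $0\e\R$ cuts out an exploded submanifold of codimension $2$ \cite[Theorem 10.10]{P}.
\end{itemize}
The second is the deeper statement, and is what turns tropical hypersurfaces into exploded manifolds. We prove both in full, as Theorems \ref{flow} and \ref{zeroset}. Only definitions are taken from \cite{P}. The outside tools are Farkas' lemma and classical calculus, namely the implicit function theorem and the basic theorem on ordinary differential equations.

\medskip

In \cite{P}, the zero set theorem comes at the end of a chain. The ambient manifold is refined, and the function becomes a section of a line bundle on the refinement. Its zero set is an exploded manifold by the existence of transverse fiber products (Lemma 9.7 there). That lemma uses a series of reductions, an exploded implicit function theorem (Lemma 9.3), and the existence of small coordinate charts (Lemma 6.10). Small charts come from a rescaled gradient flow, and so depend on the flow theorem. The flow theorem is in turn proved on special charts, with an auxiliary variable, and transferred to general charts by extending vector fields. The later notes \cite{Pnotes} recall the behavior of flows and fiber products without proof, and we know of no other proof of either theorem.

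The argument here removes this chain. The vector space $V=\R^n\times\CC^m$ acts on the chart $\R^n\times\et mP$, and any map which moves each point by a smoothly varying element of $V$ is smooth. This has the following uses.
\begin{itemize}
\item For flows, the displacement in $V$ solves an ordinary differential equation with a parameter. The same equation serves for every polytope $P$.
\item For small charts, the displacement is given by a formula, and the inverse displacement is the minimum point of a convex function. No flow is needed.
\end{itemize}
Given small charts, a chart on the zero set is just a graph. We glue these graphs using the map to projective space whose coordinates are the terms of the function. This one map shows both that overlaps are open and that the smooth part is Hausdorff, and it replaces the refinement and the line bundle.

\medskip

Several ideas are borrowed. Dividing by a dominant term on a region of linearity, gluing by a mapping property, and pushing in the direction of the gradient of $\sum\abs{\zeta_j}^2$ all come from \cite{P}. Lemma \ref{smooth part} is the usual localization of a toric monoid along a face \cite[\S1.2]{Fulton}. Solving a differential equation in a Lie algebra which acts on the space is familiar from Lie group integrators \cite{MK}. The minimization in Lemma \ref{shrink} is Moreau's proximal map \cite{Moreau}, and the convexity behind it is that of Kempf and Ness \cite{KN}. The map to projective space is the one used to blow up an ideal. For related spaces with real toric models, transverse fiber products are treated by Kottke and Melrose \cite{KM} and Joyce \cite{Joyce}, and the mapping property of blowups by Kottke \cite{Kottke}. No result of these last three papers is used.

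\section{Exploded manifolds}

The semiring $\CC\e\R$ consists of symbols $c\e a$, with $c\in\CC$ and $a\in\R$. They multiply in the obvious way. In a sum, only the terms of least exponent are kept, and their coefficients are added. We write tropical parts additively, so $\tr{c\e a}=a$. For $a\geq0$, the smooth part $\sm{c\e a}$ is $c$ if $a=0$, and $0$ if $a>0$. We identify $c$ with $c\e0$.

An integral affine function on $\R^m$ has the form $b\mapsto a+\alpha\cdot b$, with $a\in\R$ and $\alpha\in\mathbb Z^m$. It is the tropical part of the monomial $\e az^\alpha$. A polytope is a subset of $\R^m$ with nonempty interior, cut out by finitely many strict or weak integral affine inequalities.

\begin{defn}[Coordinate chart]
For a polytope $P\subset\R^m$, let
\[X=\R^n\times\et mP=\{(x,z)\in\R^n\times(\CC^*\e\R)^m:\ \tr z\in P\}.\]
Its dimension is $n+2m$, and the tropical part of $q=(x,z)$ is $\tr q=\tr z$. Choose nonconstant monomials $\tilde\zeta_j=\e{a_j}z^{\alpha_j}$, $1\leq j\leq N$, whose tropical parts $\ell_j$ are nonnegative on $P$, so that every integral affine function nonnegative on $P$ is a sum of $\ell_j$'s and a nonnegative constant. Put
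\[\zeta_j=\sm{\tilde\zeta_j},\qquad \sigma=(x,\zeta):X\longrightarrow\R^n\times\CC^N,\]
and give $X$ the topology induced by $\sigma$. A function on an open subset of $X$ is \emph{smooth} if it is locally $H\circ\sigma$ with $H$ smooth. It is \emph{exploded} if it is locally $(H\circ\sigma)\e az^\alpha$ with $H$ smooth and $\CC^*$ valued.
\end{defn}

The closure of $P$ is the set where all $\ell_j\geq0$. On the interior of $P$, every $\ell_j$ is positive, so $\zeta$ vanishes over that interior.

\begin{defn}[Exploded manifold]
An exploded manifold is a space $\ex B$ with a sheaf of $\CC^*\e\R$ valued functions, locally isomorphic to coordinate charts with their exploded functions, whose topology is induced by a surjection onto a Hausdorff space $\sm{\ex B}$. A map is smooth if it is continuous and pulls back exploded functions to exploded functions.
\end{defn}

Throughout, $\ex A$ denotes an open subset of an exploded manifold.

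\begin{lemma}\label{smooth part}
If $g$ is an exploded function on an open set $U\subset X$ and $\tr g\geq0$, then $\sm g$ is smooth.
\end{lemma}

\pf Work near $p\in U$. We may assume that $g$ is a monomial, with tropical part $\ell$. Let $J=\{j:\ell_j(\tr p)=0\}$, and
\[F=\{b:\ \ell_j(b)=0\text{ for }j\in J,\ \ \ell_j(b)\geq0\text{ for }j\notin J\}.\]
For $b\in F$, move the tropical part of $p$ along the segment $[\tr p,b)\subset P$, keeping $x$ and the coefficients in $\CC^*$ fixed. This does not change $\sigma$, so the point stays in $U$. Thus $\ell\geq0$ on $F$.

Farkas' lemma \cite[\S7.6]{Schrijver} states that an affine function which is nonnegative on a nonempty polyhedron $\{b:\text{all }k_i(b)\geq0\}$ is a nonnegative combination of the affine functions $k_i$ and $1$. Hence $\ell+K\sum_{j\in J}\ell_j\geq0$ on $P$ for a large integer $K$. With $\eta=\prod_{j\in J}\tilde\zeta_j$, the function $\sm{g\eta^K}$ is therefore a constant times a product of $\zeta_j$'s. Near $p$ we have $\sm\eta\neq0$ and $\sm g=\sm{g\eta^K}/\sm\eta^K$.
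\done

In particular, a real function $h$ is smooth exactly when $e^h$ is exploded, so smoothness does not depend on the chart.

\begin{cor}\label{maps}
A map of sets $h:\ex A\longrightarrow X$ is smooth if and only if each $x_i\circ h$ is smooth and each $z_i\circ h$ is exploded.
\end{cor}

\pf For necessity, pull back $e^{x_i}$ and $z_i$. Conversely, Lemma \ref{smooth part} shows that each $\zeta_j\circ h$ is smooth. So $\sigma\circ h$ is smooth, $h$ is continuous, and $(H\circ\sigma)\e az^\alpha$ pulls back to an exploded function.
\done

The group $V=\R^n\times\CC^m$ acts on $X$ and on $\R^n\times\CC^N$ by
\[(y,w)\cdot(x,z)=\big(x+y,(e^{w_i}z_i)_i\big),\qquad
(y,w)\cdot(x,\xi)=\big(x+y,(e^{\alpha_j\cdot w}\xi_j)_j\big).\]
The action preserves tropical parts and commutes with $\sigma$. Corollary \ref{maps} gives:
\begin{equation}\label{move}
\text{if $u$ is a smooth $V$ valued function, then $q\mapsto u(q)\cdot q$ is a smooth map.}
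\end{equation}

\section{Tangent space and flows}

An \emph{exploded tropical function} is a $\CC\e\R$ valued function which is locally a finite sum of exploded functions. Vector fields and tangent vectors are defined in \cite[Definition 6.3]{P} as derivations, acting on both smooth real functions and exploded tropical functions. They commute with constant factors, with $c\mapsto c\e0$, and with $\sm\cdot$.

Each $u\in V$ gives a tangent vector at $p\in X$, by differentiating along $\tau\mapsto(\tau u)\cdot p$. Tropical parts are constant on this curve, so it is the coefficient in $\CC$ that is differentiated. The next lemma is the coordinate description from \cite[\S6]{P}. We include a proof for completeness.

\begin{lemma}\label{tangent}
This identifies $T_pX$ with $V$. Under this identification, a smooth vector field is a smooth $V$ valued function.
\end{lemma}

\pf Let $v\in T_pX$, and let $g$ be exploded. Since $v1=0\e0$, the Leibniz rule for $1\cdot g$ gives $\tr{vg}\leq\tr{g(p)}$, and the rule for $g\cdot g^{-1}$ gives the reverse inequality. So $v$ has components $(vx_i,\ vz_i/z_i)\in V$, and the vector given by $u$ has components $u$. The components determine $v$ on monomials, hence on the $\zeta_j$, hence on every $H\circ\sigma$ by Taylor's formula, and hence on all exploded tropical functions. For a vector field, $vx_i$ is smooth by definition. The function $vz_i/z_i$ is locally a sum of exploded functions with nonnegative tropical parts, so it is smooth by Lemma \ref{smooth part}.
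\done

\begin{thm}\label{flow}
Let $v$ be a smooth vector field on an exploded manifold $\ex B$. The points at which the time $1$ flow of $v$ exists form an open set, and on this set the flow is a smooth map to $\ex B$.
\end{thm}

\pf Near any point $p$, write $v=A\circ\sigma$ in a chart, with $A$ smooth and $V$ valued. By taking logarithms, a smooth curve in the chart starting at $q$ can be written uniquely as $u(\tau)\cdot q$, with $u$ smooth and $u(0)=0$. Its velocity is $u'(\tau)$. So it is an integral curve exactly when
\begin{equation}\label{ode}
u'=A\big(u\cdot\sigma(q)\big),\qquad u(0)=0.
\end{equation}
This is an ordinary differential equation in $V$, with parameter $\sigma(q)\in\R^n\times\CC^N$. It has a unique solution, smooth in the parameter, for $\abs\tau<\delta$ and all parameters near $\sigma(p)$. By (\ref{move}), the flow
\[\Phi_\tau(q)=u\big(\tau,\sigma(q)\big)\cdot q\]
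is smooth near $p$ for $\abs\tau<\delta$.

Integral curves are also globally unique. At a limit of times where two of them agree, they have the same image in the Hausdorff space $\sm{\ex B}$. So on an interval around that time they lie in one such neighborhood, and they agree on the interval by uniqueness for (\ref{ode}).

Now suppose that the trajectory of $p$ exists for $0\leq\tau\leq1$. Cover it by finitely many of the above neighborhoods, and take $1/k$ smaller than each $\delta$. Then $\Phi_1=(\Phi_{1/k})^k$ is defined and smooth near $p$.
\done

\section{Small coordinate charts}

An exploded manifold must be locally isomorphic to entire coordinate charts, whereas the implicit function theorem produces small open subsets of them. The following lemma closes this gap.

\begin{lemma}\label{shrink}
For each $\epsilon>0$, the open set $\{\abs\zeta^2<\epsilon\}\subset\et mP$ is isomorphic to $\et mP$.
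\end{lemma}

\pf Let $\R^m\subset\CC^m$ act as above. For $\xi\in\CC^N$ with $\abs\xi^2<\epsilon$, put
\[\beta(\xi)=\frac1{\epsilon-\abs\xi^2},\qquad
\mu(\xi)=\nabla_u\big|_{u=0}\,\beta(u\cdot\xi)=2\beta(\xi)^2\sum_j\abs{\xi_j}^2\alpha_j\in\R^m.\]
We show that the smooth map $\Psi(r)=\mu(\zeta(r))\cdot r$ is the required isomorphism.

Fix $q\in\et mP$, and let $\xi=\zeta(q)$. The solutions of $\Psi(r)=q$ are the points $r=u\cdot q$ with $u+\mu(u\cdot\xi)=0$. These $u$ are the critical points of
\[E_\xi(u)=\tfrac12\abs u^2+\beta(u\cdot\xi)\qquad\text{on}\qquad C_\xi=\{u\in\R^m:\abs{u\cdot\xi}^2<\epsilon\}.\]
The set $C_\xi$ is nonempty. Indeed, take $b$ in the interior of $P$. If $\xi_j\neq0$, then $\alpha_j\cdot(\tr q-b)=-\ell_j(b)<0$, so $C_\xi$ contains all large positive multiples of $\tr q-b$.

The function $\abs{u\cdot\xi}^2=\sum_j e^{2\alpha_j\cdot u}\abs{\xi_j}^2$ is convex in $u$. So $C_\xi$ is convex, and the Hessian of $E_\xi$ is at least the identity. Moreover, $E_\xi$ tends to infinity at the boundary of $C_\xi$ and at infinity. Hence $E_\xi$ has exactly one critical point $u(\xi)$. The same holds for every $\xi$ in the open subset of $\CC^N$ where $C_\xi\neq\emptyset$, and $u(\xi)$ is smooth there by the implicit function theorem. Thus $\Psi$ has the inverse $q\mapsto u(\zeta(q))\cdot q$, which is smooth by (\ref{move}).
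\done

\section{Zero sets}

Let $f$ be an exploded tropical function on an exploded manifold $\ex B$, and let $Z=f^{-1}(0\e\R)$.

\begin{defn}[Transverse]
The function $f$ is transverse to $0\e\R$ if, at each $p\in Z$, the map $v\mapsto vf$ from $T_p\ex B$ to $\CC\e{\tr{f(p)}}\cong\CC$ is onto.
\end{defn}

As in \cite{P}, a submanifold need not have the subspace topology: $\ex T^m=\et m{\R^m}$ has only two open sets, but its hypersurfaces usually have many more. We specify the structure on $Z$ by saying which maps into it are smooth.

\begin{defn}[Admissible]
A smooth map $h:\ex A\longrightarrow\ex B$ is admissible if, locally on $\ex A$, there is an exploded function $g$ with $f\circ h=0\cdot g$. Equivalently, $h(\ex A)\subset Z$ and, locally, $\tr{f\circ h}=\tr g$.
\end{defn}

\begin{thm}\label{zeroset}
Suppose that $f$ is transverse to $0\e\R$. Then $Z$ is an exploded submanifold of $\ex B$ of codimension $2$. More precisely, $Z$ has a unique exploded manifold structure for which the smooth maps $\ex A\longrightarrow Z$ are the admissible maps to $\ex B$. The inclusion $Z\longrightarrow\ex B$ is smooth with injective derivative, and $\dim Z=\dim\ex B-2$.
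\end{thm}

\pf Uniqueness holds because the identity between two such structures is smooth in both directions. We construct the structure in three steps.

\medskip\noindent\emph{Step 1: a chart at $p\in Z$.}
Take a chart $X=\R^n\times\et mP$ containing $p$. On an open neighborhood $U\subset X$ of $p$, write $f=f_1+\dots+f_k$, where $f_i$ is exploded and $\tr{f_i}$ is given by an integral affine function $\lambda_i$. Call $f_i$ \emph{dominant} at a point if $\tr{f_i}=\tr f$ there. Let $I$ index the terms dominant at $p$, with $1\in I$, and let $J=\{j:\zeta_j(p)\neq0\}$. Define
\begin{align*}
L&=\{b\in\R^m:\ \lambda_i(b)=\lambda_1(b)\text{ for }i\in I,\ \ \ell_j(b)=0\text{ for }j\in J\},\\
Q&=\{b\in L\cap P:\ \lambda_i(b)\geq\lambda_1(b)\text{ for all }i\}.
\end{align*}
The inequalities $\lambda_i\geq\lambda_1$ for $i\notin I$, and $\ell_j\geq0$ for $j\notin J$, are strict at $\tr p$. So $Q$ is a polytope in $L$ with $\tr p$ in its interior. After a monomial change of coordinates, $L=\{b_1=\dots=b_l=0\}$. The points of $X$ over $Q$ then form the set
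\[Y=\R^n\times(\CC^*)^l\times\et{m-l}Q.\]
Give $Y$ its structure as an open subset of the chart $\R^{n+2l}\times\et{m-l}Q$, and write $(y,\xi)$ for the map $\sigma$ of that chart. An exploded function with tropical part $0$ is the same as a smooth $\CC^*$ valued function, by Lemma \ref{smooth part}. So Corollary \ref{maps} gives:
\begin{equation}\label{initial}
\text{a map $\ex A\longrightarrow Y$ is smooth if and only if it is smooth as a map to $X$.}
\end{equation}
The inclusion $Y\longrightarrow X$ has bijective derivative, since in components this derivative only replaces $vz_i$ by $vz_i/z_i$ for $i\leq l$.

On $U\cap Y$ the term $f_1$ is dominant, so $f=\big(\sum_i\sm{f_i/f_1}\big)f_1$. By Lemma \ref{smooth part} applied on $Y$, near $p$ this reads
\[f=S(y,\xi)\,f_1\]
with $S$ smooth and $\CC$ valued. As $\tr p$ is interior to $Q$, $\xi$ vanishes on the orbit $V\cdot p\subset Y$. Also $S$ vanishes at $p$. Differentiating along the orbit gives $vf=\partial_yS(vy)\,f_1(p)$, so transversality says that $\partial_yS$ is onto at $(y(p),0)$.

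Split $y=(y',y'')$, with $y''\in\R^2$ and $\partial_{y''}S$ invertible there. By the classical implicit function theorem, there are open balls $D',D''$, a number $\epsilon>0$ and a smooth $D''$ valued function $G$ such that
\[O=\{y'\in D',\ y''\in D'',\ \abs\xi^2<\epsilon\}\subset Y\]
contains $p$, lies in $U$, and meets $Z$ in the graph $Z_p=\{y''=G(y',\xi)\}$. Let
\[\phi_p:\ D'\times\{\abs\xi^2<\epsilon\}\longrightarrow Z_p\]
be the bijection which inserts $y''=G(y',\xi)$. By Lemma \ref{shrink}, its domain is isomorphic to $\R^{n+2l-2}\times\et{m-l}Q$, of dimension $n+2m-2$. As a map to $Y$, $\phi_p$ is smooth, and the projection $\rho$ forgetting $y''$ is a left inverse. So as a map to $\ex B$ it is smooth with injective derivative. It is admissible because $f=0\cdot f_1$ on $Z_p$.

\medskip\noindent\emph{Step 2: if $h$ is admissible, then $h^{-1}(Z_p)$ is open and $\phi_p^{-1}\circ h$ is smooth on it.}
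For $q\in U$, let $c_i(q)$ be the coefficient of $f_i(q)$ if $f_i$ is dominant at $q$, and $0$ otherwise. Define
\[\pi=\big(\zeta,[c_1:\dots:c_k]\big):U\longrightarrow\CC^N\times\CC P^{k-1}.\]
Then $U\cap Y$ is the inverse image under $\pi$ of the open set on which $\zeta_j\neq0$ for $j\in J$ and $c_i\neq0$ for $i\in I$. Where $f\circ h=0\cdot g$, we have
\[[c_1:\dots:c_k]\circ h=\big[\,\sm{(f_1\circ h)/g}:\dots:\sm{(f_k\circ h)/g}\,\big].\]
So $\pi\circ h$ is continuous on $h^{-1}(U)$ by Lemma \ref{smooth part}, and $h^{-1}(U\cap Y)$ is open. On this set, $h$ is a smooth map to $Y$ by (\ref{initial}). Hence $h^{-1}(Z_p)=h^{-1}(O)$ is open, and $\phi_p^{-1}\circ h=\rho\circ h$ is smooth on it.

\medskip\noindent\emph{Step 3: gluing.}
Step 2 with $h=\phi_q$ shows that the transition maps $\phi_p^{-1}\circ\phi_q$ are smooth with open domains. So the $\phi_p$ are coordinate charts for a topology and a sheaf on $Z$. Every smooth map to $Z$ is admissible because the $\phi_p$ are, and Step 2 is the converse.

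It remains to find the Hausdorff space $\sm Z$. Suppose that $p,q\in Z$ have no disjoint neighborhoods. Then any continuous map to a Hausdorff space, defined on an open subset of $Z$ containing both points, takes the same value on them. Applied to $Z\longrightarrow\sm{\ex B}$, this gives $q\in U$. By Step 2, it next applies to $\pi$ on $Z\cap U$, giving $q\in Y$, and then to $(y,\xi)$ on $Z\cap U\cap Y$. So $q$ lies in $Z_p$ and has the same neighborhoods as $p$. Therefore, identifying points with the same neighborhoods gives a Hausdorff space which induces the topology of $Z$.
\done

\begin{remark}[Comparison with Parker's construction]
The structure above is the one obtained in \cite{P}. There, $Z$ is the intersection of a section $s_f$ with the zero section over the refinement $\ex B'$ given by the regions of linearity of $\tr f$. Locally $f=s_fw$ for a monomial $w$, so that intersection maps admissibly to $\ex B$. Conversely, each $\phi_p$ lies over a region of linearity, so it lifts to $\ex B'$ and then to the intersection. The identity of $Z$ is thus smooth in both directions.
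\end{remark}

\begin{example}[A plane in $\ex T^3$]
The function $f=1+z_1+z_2+z_3$ is transverse to $0\e\R$, because at each point of $Z$ some $z_i$ is dominant. The smooth map $h:\ex T^1\longrightarrow\ex T^3$ given by $h(z)=(-1,z,-z)$ has image in $Z$. However, $\tr{f\circ h}=\min(0,\tr z)$ is not affine, so $h$ is not admissible and is not a smooth map to $Z$. The condition on tropical parts in Theorem \ref{zeroset} therefore cannot be dropped.
\end{example}

\end{document}
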